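\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf $t_k$ moves and regular polygons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract: }Przytycki proved that for $z=2\cos(\pi m/k)\neq 0,\pm2$ a $t_k$ move multiplies the Jones-Conway (Homflypt) polynomial by $(-1)^ma^{-k}$. We give a simpler proof. After a rescaling, the skein relation says that the values of the polynomial on successive twists are vertices of a regular polygon, and the theorem says that the polygon closes. No auxiliary polynomials, matrices or eigenvalues are needed. The same argument covers antiparallel strands, the degenerate values of the variables, and the Jones and Kauffman polynomials.
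\end{quotation}

\bigskip

{\bf Introduction.} Part one of this note reproves the main theorem of Przytycki's paper \cite{Pr}, and then its companion results, by summing a geometric progression. Part two recalls the earlier proofs and compares them with this one. Part three reads off the modular versions of the theorem and gives an example. The results are known; the contribution is the proof.

We first fix notation and state what will be proved. Let $D$ be a diagram of an oriented link $L$, and fix a disk which meets $D$ in two disjoint horizontal arcs. Write $D_j$ ($j\geq0$) for the diagram in which these arcs are given $j$ right-handed half twists, and $D_\infty$ for the diagram in which they are replaced by two vertical arcs.

\begin{definition}
If the two arcs point the same way, the new crossings of $D_k$ are positive, the link of $D_k$ is denoted $t_k(L)$, and passing to it is a \emph{$t_k$ move}. The \emph{level} of a sequence of $r$ such moves and $s$ inverse moves, in any order and with isotopies in between, is $r-s$.

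If the arcs point opposite ways, the link of $D_k$ is denoted $\bar t_k(L)$. For even $k$ it inherits an orientation, and its new crossings are negative. For odd $k$ an orientation has to be chosen. The diagram $D_\infty$ then represents an oriented link $L_\infty$.
\end{definition}

The Jones-Conway polynomial $P_L(a,z)\in{\bf Z}[a^{\pm1},z^{\pm1}]$ is the invariant of oriented links \cite{HOMFLY,P-T} which equals $1$ on the unknot and satisfies
\begin{equation}\label{skein}
aP_{L_+}+a^{-1}P_{L_-}=zP_{L_0}.
\end{equation}
Here, as usual, $L_+$, $L_-$, $L_0$ have a positive crossing, a negative crossing and its oriented smoothing at one place, and agree elsewhere. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{Pr}}]\label{main}
Let $k\geq1$, and let $z_0=2\cos(\pi m/k)\neq0,\pm2$ with $m\in{\bf Z}$ in parts (a) and (b).
\begin{enumerate}
\item[(a)] $P_{t_k(L)}(a,z_0)=(-1)^ma^{-k}P_L(a,z_0)$.
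\item[(b)] If a sequence of $t_k^{\pm1}$ moves of level $\ell$ leads from $L$ to $L'$, then
$$P_{L'}(a,z_0)=\big((-1)^ma^{-k}\big)^{\ell}P_L(a,z_0)\neq0 .$$
In particular, for $k>2$ the level depends only on $L$ and $L'$.
\item[(c)] With $z$ a variable,
$$a^kP_{t_k(L)}=a\,v_k\,P_{t_1(L)}-v_{k-1}P_L,$$
where $v_0=0$, $v_1=1$ and $v_{j+1}=zv_j-v_{j-1}$.
\end{enumerate}
\end{theorem}

It has two companions, one for antiparallel strands and one for the Jones polynomial $V_L(t)=P_L\big(it^{-1},i(t^{1/2}-t^{-1/2})\big)$.

\begin{theorem}[{\cite[Corollary 1.8]{Pr}}]\label{anti}
If $a_0^{2k}=(-1)^k$ and $a_0\neq\pm i$, then $P_{\bar t_{2k}(L)}(a_0,z)=P_L(a_0,z)$.
\end{theorem}

\begin{theorem}[{\cite[Corollaries 1.4 and 1.10, Theorem 1.13]{Pr}}]\label{jones}
Let $t\neq-1$ be a complex number with a chosen square root $t^{1/2}$.
\begin{enumerate}
\item[(a)] If $t^k=(-1)^k$, then $V_{t_k(L)}(t)=(-t^{1/2})^kV_L(t)$. For $t^{1/2}=-ie^{\pi im/k}$ the factor is $(-1)^mi^k$.
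\item[(b)] If $t^{2k}=1$, then $V_{\bar t_{2k}(L)}(t)=V_L(t)$.
\item[(c)] If $k$ is odd and $t^k=-1$, then $V_{\bar t_k(L)}(t)=\omega V_L(t)$ for a $4k$-th root of unity $\omega$, given explicitly in \eqref{omega} below.
\end{enumerate}
\end{theorem}

\section{Twists and geometric progressions.}

Put $[k]_q=1+q+\dots+q^{k-1}$. This sum vanishes when $q$ is a complex $k$-th root of unity other than $1$.

\begin{theorem}\label{key}
For $z=p+p^{-1}$,
\begin{equation}\label{polygon}
(ap)^kP_{t_k(L)}-P_L=[k]_{p^2}\big(ap\,P_{t_1(L)}-P_L\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $y_j=(ap)^jP_{t_j(L)}$. The links $t_{j+1}(L)$, $t_{j-1}(L)$, $t_j(L)$ form a triple $L_+$, $L_-$, $L_0$. Their relation \eqref{skein}, multiplied by $a^jp^{j+1}$, reads
$$y_{j+1}-y_j=p^2(y_j-y_{j-1}).$$
So the differences $y_{j+1}-y_j$ form a geometric progression with ratio $p^2$. Adding the first $k$ of them gives \eqref{polygon}.
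\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Put $p=e^{\pi im/k}$ in \eqref{polygon}. Then $[k]_{p^2}=0$ and $p^k=(-1)^m$.

(b) The equality follows by applying (a) to each move. The polynomial $P_L(a,z_0)$ is nonzero because its value at $a=p$ is $1$. This is a standard fact \cite{L-M}, and we recall the usual argument.

Since $p+p^{-1}=z_0$, the function $Q_L=P_L(p,z_0)-1$ satisfies \eqref{skein} with $a=p$, $z=z_0$. It vanishes on trivial links, since $P=((a+a^{-1})/z)^{n-1}$ on the trivial link of $n$ components. Suppose $Q\neq0$ on some diagram, and take one with the fewest crossings. Then $Q=0$ on all diagrams with fewer crossings, so each crossing change multiplies $Q$ by $-p^{\pm2}$. But crossing changes lead to a trivial link, a contradiction.

For $k>2$ we may take $m=1$. Comparing degrees in $a$ then determines $\ell$.

(c) The sums $p^{1-j}[j]_{p^2}=p^{j-1}+p^{j-3}+\dots+p^{1-j}$ satisfy the conditions defining $v_j$, so they equal $v_j(p+p^{-1})$. Hence \eqref{polygon}, divided by $p^k$, is
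$$a^kP_{t_k(L)}=a\,v_kP_{t_1(L)}-(p^{-1}v_k-p^{-k})P_L ,$$
and $p^{-1}v_k-p^{-k}=v_{k-1}$.
\end{proof}

This completes the proof of the main theorem. To picture it, give $a$ a nonzero complex value and let $p=e^{\pi im/k}$. Each side of the path $y_0,y_1,y_2,\dots$ in the plane is the preceding side turned through the angle $2\pi m/k$. The path therefore runs around a regular polygon (possibly a star, or a single point) and is back at $y_0$ after $k$ steps.

\medskip

The companion results come from other progressions. We use one more feature of the last crossing of $D_{j+1}$. Its horizontal smoothing is $D_j$, and its vertical smoothing is $D_\infty$ with $j$ curls. The curls are negative, because the smoothing makes the two strands run in opposite directions.

\begin{theorem}\label{keybar}
For antiparallel arcs,
\begin{equation}\label{polygonbar}
P_{\bar t_{2k}(L)}-P_L=[k]_{-a^2}\big(P_{\bar t_2(L)}-P_L\big).
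\end{equation}
\end{theorem}

\begin{proof}
Let $y_j=P_{\bar t_{2j}(L)}$. The oriented smoothing is now the vertical one, so \eqref{skein} gives $ay_j+a^{-1}y_{j+1}=zP_{L_\infty}$ for every $j\geq0$. Subtracting two consecutive relations, we get $y_{j+1}-y_j=-a^2(y_j-y_{j-1})$. Add the first $k$ differences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
The hypothesis says that $-a_0^2$ is a $k$-th root of unity other than $1$, so the right side of \eqref{polygonbar} vanishes.
\end{proof}

Substituting $P_{\bar t_2(L)}=azP_{L_\infty}-a^2P_L$ in \eqref{polygonbar} also gives the general formula of \cite[Theorem 1.7]{Pr}:
$$P_{\bar t_{2k}(L)}=(-a^2)^kP_L+az\,[k]_{-a^2}P_{L_\infty}.$$

For the Jones polynomial we use Kauffman's formula \cite{Ka-1}
$$V_L(t)=(-A^3)^{-w(D)}\langle D\rangle,\qquad A^{-2}=t^{1/2}.$$
Here $w$ is the writhe, and the bracket $\langle D\rangle$ does not depend on orientation. The bracket at a positive crossing is $A$ times that of the oriented smoothing plus $A^{-1}$ times that of the other smoothing. A negative curl multiplies it by $-A^{-3}$. This route was suggested in \cite{Pr}, and the first step below is \cite[Proposition 3.1]{D-I-P}.

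\begin{proof}[Proof of Theorem \ref{jones}]
We have $\langle D_{j+1}\rangle=A\langle D_j\rangle+A^{-1}(-A^{-3})^j\langle D_\infty\rangle$. So the sequence $y_j=A^{-j}\langle D_j\rangle$ has differences $A^{-2}(-t)^j\langle D_\infty\rangle$. If $(-t)^n=1$, then $y_n=y_0$, because $-t\neq1$. Thus, for any orientation of $D_n$, inserting $n$ half twists multiplies $V$ by
$$A^n(-A^3)^{w(D)-w(D_n)} .$$

In (a), $n=k$ and the writhe grows by $k$, so the factor is $(-A^{-2})^k=(-t^{1/2})^k$. In (b), $n=2k$ and the writhe drops by $2k$, so the factor is $A^{8k}=t^{-2k}=1$.

In (c), $n=k$. Two arcs of $D$ outside the disk have their ends on its boundary, and to orient $D_k$ we reverse one of them, $\alpha$. Let $2\lambda$ be the sum of the signs, in $D$, of the crossings between $\alpha$ and the rest of the diagram. The reversal changes the writhe by $-4\lambda$. There are two cases.
\begin{enumerate}
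\item[(i)] The move involves two components of $L$. Then $\alpha$ joins a left end to a right end, and $\lambda$ is the linking number of its component in $L$ with the rest of $L$. After the reversal the twisted strands are parallel, so $w(D_k)-w(D)=k-4\lambda$.
\item[(ii)] The move involves one component. Then $\alpha$ joins two ends on the same side, and $\lambda$ is the linking number of its component in $L_\infty$ with the rest of $L_\infty$. The twisted strands stay antiparallel, so $w(D_k)-w(D)=-k-4\lambda$.
\end{enumerate}
Using $A^4=t^{-1}$ and $(-t)^k=1$, we find the factor
\begin{equation}\label{omega}
\omega=(-t^{1/2})^k\,t^{-3\lambda}\ \text{ in case (i)},\qquad \omega=t^{-3\lambda}\ \text{ in case (ii)}.
\end{equation}
Since $t^{2k}=1$, we have $\omega^{4k}=1$. Reversing a whole component changes the writhe by a multiple of $4$, and hence $\omega$ by a power of $t^3$. So $\omega^{4k}=1$ for every orientation.
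\end{proof}

Finally, let $\Lambda(a,x)$ be the Kauffman polynomial \cite{Ka-2}. It is a regular isotopy invariant of unoriented diagrams, and a negative curl multiplies it by $a^{-1}$. The sum of its values on a crossing and on the opposite crossing is $x$ times the sum of its values on the two smoothings. Write $\Lambda_j$ for its value on $D_j$.

\begin{corollary}[{\cite[Theorem 1.14, Corollary 1.15(b)]{Pr}}]
With $c=x/(a+a^{-1}-x)$,
$$\Lambda_k=v_k(x)\Lambda_1-v_{k-1}(x)\Lambda_0+c\big(a^{-k}-a^{-1}v_k(x)+v_{k-1}(x)\big)\Lambda_\infty .$$
If $x=p+p^{-1}$ with $p^{2k}=1$, $p\neq\pm1,\pm i$, and if $a^k=p^k$, $a\neq p^{\pm1}$, then $\Lambda_k=p^k\Lambda_0$.
\end{corollary}

\begin{proof}
We have $\Lambda_{j+1}+\Lambda_{j-1}=x\Lambda_j+xa^{-j}\Lambda_\infty$. Hence $f_j=\Lambda_j-ca^{-j}\Lambda_\infty$ satisfies $f_{j+1}+f_{j-1}=xf_j$. This is the only property of the sequence $a^jP_{t_j(L)}$ used in Theorems \ref{key} and \ref{main}(a),(c), with $x$ in place of $z$. So $f_k=v_kf_1-v_{k-1}f_0$, which is the first claim. At the stated values $c$ is defined and $f_k=p^kf_0$. The terms with $\Lambda_\infty$ cancel from this equation, because $a^{-k}=p^k$.
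\end{proof}

\section{Historical background (recurrences and eigenvalues).}

Twist moves were studied by Kinoshita \cite{Kin} and Fox \cite{Fo}, and the Alexander polynomial case of Theorem \ref{main}(a) is credited in \cite{Pr} to Fox and to Kidwell \cite{Ki}. The earlier proofs of the full theorem that we know start, as ours does, from \eqref{skein} along a twist. They are short too, but they all solve the resulting second order recurrence.

Przytycki \cite{Pr} introduces the polynomials $v_j$ and checks formula (c) by a two-step induction. He then verifies the closed form $v_j=(p^j-p^{-j})/(p-p^{-1})$, and evaluates $v_k$ and $v_{k-1}$ at a root of unity to obtain (a). Ashraf and Berceanu \cite{A-B} develop the same recurrence through its characteristic roots, with separate formulas for a double root.

The closest and shortest earlier proof we know is that of A'Campo, Baader, Ferretti and Ryffel \cite[Section 2]{A-B-F-R}, written for even $k$ and in other sign conventions. They encode the recurrence in a $2\times2$ matrix and find its eigenvalues. Since these are distinct, the matrix is diagonalizable, and its $k$-th power is scalar. A double eigenvalue needs a separate computation, and for antiparallel strands they refer to \cite{Pr}. One can equally phrase this argument in terms of the two eigenvalues of a generator of the Hecke algebra \cite{Jo}.

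In Section 1 the recurrence is never solved: the rescaled skein relation is summed directly. This removes the polynomials $v_j$ from the proof of (a) and (b), and it removes the matrix, its eigenvalues and its diagonalization. Nothing is divided by $p-p^{-1}$, so a double root is not a special case. The one identity \eqref{polygon} contains the root of unity statement, the general formula (c), and the congruences of the next section.

The ingredients are old. Lowering the order of a recurrence by means of a known solution is classical; here it amounts to scaling the Hecke generator so that one of its eigenvalues is $1$. Geometric sums appear in \cite[Theorem 1.7 and Lemma 2.5]{Pr} for antiparallel twists and Alexander matrices, in the remarks on antiparallel twists in \cite{A-B-F-R}, and in \cite{D-I-P} for the bracket. The nonvanishing argument in (b) is the one indicated in \cite{Pr}. What we add is only the observation that the factor $(ap)^j$ turns the parallel case into such a sum as well.

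\section{Applications.}

The proofs of \eqref{polygon} and \eqref{polygonbar} use only the skein relation and ring operations. They therefore hold for any link invariant satisfying \eqref{skein} with values in a commutative ring in which $a$ is a unit (and $z=p+p^{-1}$ for a unit $p$, in the first case). This gives the following at no extra cost.

\begin{corollary}
\begin{enumerate}
\item[(a)] Let $R$ be a commutative ring, and let $p$ and $z_0=p+p^{-1}$ be units of $R$. If $[k]_{p^2}=0$, then $P_{t_k(L)}(a,z_0)=(ap)^{-k}P_L(a,z_0)$ in $R[a^{\pm1}]$.
\item[(b)] For $\varepsilon=\pm1$, we have $P_{t_k(L)}(a,2\varepsilon)\equiv(\varepsilon a)^{-k}P_L(a,2\varepsilon)$ modulo $k$ in ${\bf Z}[\frac12][a^{\pm1}]$.
\item[(c)] $P_{\bar t_{2k}(L)}(\pm i,z)\equiv P_L(\pm i,z)$ modulo $k$ in ${\bf Z}[i][z^{\pm1}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use \eqref{polygon} for (a) and (b), and \eqref{polygonbar} for (c). In (b) and (c) the ratio is $1$, and $[k]_1=k$.
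\end{proof}

Part (a) includes the finite field reductions for $t_k$ moves noted in \cite{A-B-F-R}. Part (b) is \cite[Corollary 1.5(b)]{Pr}, where the sign $\varepsilon$ should read $\varepsilon^k$. Part (c) is \cite[Corollary 1.9(b)]{Pr}, and is Fox's congruence for the Alexander polynomial \cite{Fo}.

\begin{example}
Let $L$ be the closure of the trivial $2$-braid, so that $t_1(L)$, $t_2(L)$, $t_3(L)$ are the unknot, the Hopf link and the right-handed trefoil. For $p=e^{\pi i/3}$ we have $z_0=1$, and the polygon is the equilateral triangle with vertices
$$y_0=a+a^{-1},\qquad y_1=pa,\qquad y_2=-p^2a^{-1}.$$
Its closing, $y_3=y_0$, says that the trefoil has $P(a,1)=-a^{-2}-a^{-4}$. By Theorem \ref{main}(b), every sequence of $t_3^{\pm1}$ moves from $L$ to this trefoil has level $1$.

The same two links show that $t=-1$ must be excluded from Theorem \ref{jones}, including part (c). They are related both by a $t_3$ move and by a $\bar t_3$ move, while $V(-1)$ is $0$ for one and $-3$ for the other.
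\end{example}

\end{document}
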